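\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=(\alph*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\dM}{{\partial M}}
\newcommand{\id}{\operatorname{Id}}
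\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Pre-Complexes, Optimal Corrections and the Cohomology of the Calabi Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Leder showed that a sequence of differential operators $(A_\bullet)$ on a compact manifold with boundary can be corrected canonically into a complex with a Hodge theory. They assume overdetermined ellipticity, normal boundary operators, and $\ord(A_{k+1}A_k)\le\ord A_k$. We replace these hypotheses by one algebraic condition, which is necessary as well as sufficient: the principal symbols form an exact sequence at real covectors, and at complex covectors whose imaginary part is normal to the boundary. The correction to $A_{k+1}$ has order at most $\ord(A_{k+1}A_k)-\ord A_k$, and this bound is optimal. In the original setting, we identify the cohomology with the graded kernel of a differential boundary-value problem. We obtain Saint-Venant compatibility operators for symmetric tensors of every rank in arbitrary geometry. We also answer the question whether the Saint-Venant module of the Calabi complex is a topological invariant. It is not, even for the disc, and we compute its generic dimension on every compact manifold.
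\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction, main results and applications}

\subsection{Statement of the problem}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\ge2$, with smooth, possibly empty, boundary. Consider differential operators between Hermitian vector bundles,
\[
0\longrightarrow\Gamma(\E_0)\xrightarrow{\ A_0\ }\Gamma(\E_1)\xrightarrow{\ A_1\ }\Gamma(\E_2)\longrightarrow\cdots .
\]
Here $A_k$ has order at most $m_k\ge1$, and $0\le k\le n$, where $n$ may be infinite. We set $\E_{-1}=0$ and $A_{-1}=0$. Real bundles are complexified. Many sequences that are complexes in flat space cease to be complexes in the presence of curvature. This leads to the following problem:

\begin{quote}
Which sequences can be corrected by lower-order terms into complexes with a Hodge theory? How small can the corrections be, and what is the resulting cohomology?
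\end{quote}

The model case is Calabi's problem \cite{Cal61} of recognizing the Lie derivatives of the metric among symmetric tensor fields, known as the Saint-Venant compatibility problem.

\subsection{History of the problem}

Kupferman and Leder \cite{KL25} call $(A_\bullet)$ an \emph{elliptic pre-complex} if it has three properties:
\begin{enumerate}[label=(P\arabic*)]
\item There are Green's formulas $\ip{A_k\psi}{\eta}=\ip{\psi}{A_k^*\eta}+\ip{B_k\psi}{B_k^*\eta}$, in which $B_k$ and $B_k^*$ are normal systems of differential boundary operators.
\item The systems $(A_{k-1}^*\oplus A_k,B_{k-1}^*)$ are overdetermined elliptic.
\item The \emph{order-reduction property} holds: $\ord(A_{k+1}A_k)\le m_k$.
\end{enumerate}
Their main theorem states that such a sequence has a canonical correction into a complex. The corrections are Green operators of order zero, and the complex has closed ranges, finite-dimensional cohomology and Hodge-like decompositions in Sobolev spaces. They leave open the geometric meaning of the cohomology. In particular, they ask whether the modules in the Saint-Venant problem are topological invariants.

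The other work closest to ours is the following:
\begin{enumerate}
\item Leder \cite{Led25a,Led25b} extended the theory to Douglis--Nirenberg systems and to Dirichlet conditions, and proved vanishing theorems by the Bochner technique. He retains the order-reduction property, and stresses that it cannot be read off the principal symbols.
\item Quasicomplexes with exact symbols can be lifted to Fredholm complexes, by results of Krupchyk, Tarkhanov and Tuomela \cite{KTT07}, Wallenta \cite{Wal12}, and Schulze and Seiler \cite{SS19}. The last paper also shows that exactness of the interior and boundary symbols characterizes Fredholm complexes. These results provide some lift. They do not concern the canonical one, which is defined by orthogonality in the given $L^2$-products.
\item Sweeney \cite{Swe72} related the coercivity of the Neumann problem for first-order complexes to the symbol sequence at complex covectors. The Neumann problem for first-order quasicomplexes is studied in \cite{MT17}.
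\end{enumerate}

\subsection{Exact pre-complexes}

Let $\sigma_k(x,\zeta)$ be the symbol of $A_k$ of order $m_k$. It is a polynomial in $\zeta$, so it is defined for complex covectors.

\begin{definition}
A nonzero $\zeta\in T_x^*M\otimes\C$ is \emph{admissible} if it is real, or if $x\in\dM$ and $\operatorname{Im}\zeta$ is normal to $\dM$. We call $(A_\bullet)$ an \emph{exact pre-complex} if
\[
\ker\sigma_k(x,\zeta)=\im\sigma_{k-1}(x,\zeta)\qquad\text{for all admissible $\zeta$ and all $0\le k\le n$.}
\]
\end{definition}

This condition involves no boundary operators and no lower-order coefficients. We write $\ell_k=\ord(A_{k+1}A_k)$. Exactness implies $\ell_k<m_k+m_{k+1}$, whereas (P3) requires $\ell_k\le m_k$.

Let $\sR$ denote the range on smooth sections. Following \cite{KL25}, an \emph{induced complex} is a sequence of linear maps $\cA_k:\Gamma(\E_k)\to\Gamma(\E_{k+1})$ such that $\cA_0=A_0$,
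\begin{equation}\label{eq:induced}
\cA_k\cA_{k-1}=0\qquad\text{and}\qquad \cA_k=A_k\ \text{ on }\ \sR(\cA_{k-1})^\perp .
\end{equation}
We denote by $\G^m$ the Green operators of order $m$ and class zero (Section~\ref{sec:prelim}). For an integer $s\ge m_k$, a pair of bounded operators
\[
W^{s+m_{k-1},2}\Gamma(\E_{k-1})\xrightarrow{\ X\ }W^{s,2}\Gamma(\E_k)\xrightarrow{\ Y\ }W^{s-m_k,2}\Gamma(\E_{k+1})
\]
is a \emph{Fredholm complex} if $YX=0$, the range of $Y$ is closed, and $\ker Y/\im X$ is finite-dimensional.

\subsection{Main results}

\begin{theorem}[Induced complex]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $(A_\bullet)$ is an exact pre-complex.
\item There is an induced complex such that, for every $k$, we have $\cA_k-A_k\in\G^{m_k-1}$ and $(\cA_{k-1},\cA_k)$ is a Fredholm complex for every $s\ge m_k$.
\item For every $k$ there is an $s\ge m_k$ such that $(A_{k-1},A_k)$ differs from a Fredholm complex by compact operators.
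\end{enumerate}
In this case the induced complex is unique, and
\begin{equation}\label{eq:order}
\cA_{k+1}-A_{k+1}\in\G^{\ell_k-m_k}.
\end{equation}
Suppose that $\gamma=\min_k(m_k+m_{k+1}-\ell_k)$ is finite. Then each $\cA_k-A_k$ has order at most $m_k-\gamma$, and no complex of Green operators improves all these bounds to $m_k-\gamma-1$.
\end{theorem}

Thus, if any compact correction yields a Fredholm complex, then so does the canonical one, and its gain in order is the largest possible. The implication (c)$\Rightarrow$(a) is an algebraic form of the necessity statement in \cite{SS19}. The main new assertions are (a)$\Rightarrow$(b) and \eqref{eq:order}.

Elliptic pre-complexes satisfy (c), by the main theorem of \cite{KL25}. They are therefore exact, and by uniqueness the two induced complexes agree. Even for them, \eqref{eq:order} is sharper. In the covariant de Rham and Bianchi sequences of \cite{KL25}, a composition of two first-order operators has order zero, and a composition involving the curl-curl operator $H$ has order one. Hence all the corrections, except the one to $H$, have order $-1$ and are compact on $L^2$.

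Let $\sR_k^*$ be the range of the adjoint of $\cA_k$ under its natural boundary conditions. That is, $\phi\in\Gamma(\E_k)$ lies in $\sR_k^*$ if there is an $\eta\in\Gamma(\E_{k+1})$ with $\ip{\cA_k\psi}{\eta}=\ip{\psi}{\phi}$ for all $\psi\in\Gamma(\E_k)$.

\begin{theorem}[Hodge-like decomposition]\label{thm:hodge}
For an exact pre-complex, the space $\sH^k=\ker A_k\cap\sR(\cA_{k-1})^\perp\subset\Gamma(\E_k)$ is finite-dimensional, and there is an $L^2$-orthogonal decomposition
\[
\Gamma(\E_k)=\sR(\cA_{k-1})\oplus\sR_k^*\oplus\sH^k .
\]
Its projections lie in $\G^0$. It therefore extends to a topologically direct decomposition of $W^{s,p}\Gamma(\E_k)$ for all integers $s\ge0$ and $1<p<\infty$, with first summand $\cA_{k-1}W^{s+m_{k-1},p}$. For $s\ge m_k$, a section $\psi\in W^{s,p}$ lies in this summand if and only if $\cA_k\psi=0$ and $\psi\perp\sH^k$.
\end{theorem}

If the corrections are allowed to be of full order, no condition on $A_{k+1}A_k$ is needed. Theorem~\ref{thm:regular} gives a necessary and sufficient condition in that generality.

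The definition of $\sH^k$ involves nonlocal operators when $k\ge2$. They can be eliminated. Let $\sD_k$ consist of the $\eta\in\Gamma(\E_k)$ such that $\ip{A_{k-1}\phi}{\eta}=\ip{\phi}{A_{k-1}^*\eta}$ for all $\phi\in\Gamma(\E_{k-1})$. This is a local boundary condition, which under (P1) reads $B_{k-1}^*\eta=0$. Let $\sK_k$ be the kernel of $A+A^*$ on $\sD_k\oplus\sD_{k-2}\oplus\cdots$. It consists of the solutions of
\begin{equation}\label{eq:rolled}
A_ku_k=0,\qquad A_{j-1}^*u_j+A_{j-2}u_{j-2}=0,\qquad u_j\in\sD_j\qquad(j=k,k-2,\dots),
\end{equation}
where terms with negative indices vanish.

\begin{theorem}[Local description of the cohomology]\label{thm:local}
Let $(A_\bullet)$ be an exact pre-complex. Suppose that (P3) holds or that $\dM=\emptyset$. Then $u\mapsto u_k$ induces an isomorphism $\sK_k/\sK_{k-2}\simeq\sH^k$.
\end{theorem}

For example, for any metric connection, the total cohomology of the covariant de Rham complex is isomorphic to the kernel of $d^\nabla+\delta^\nabla$ on forms with vanishing normal part.

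\subsection{Application: symmetric tensors of any rank}

Let $q\ge1$. We view symmetric tensors as homogeneous polynomials on the tangent spaces. The symmetrized covariant derivative $K:\Gamma(S^{q-1}T^*M)\to\Gamma(S^qT^*M)$ is given by $(Kv)(y)=(\nabla_yv)(y)$. Its range is the space of potential fields of tensor tomography. In Euclidean space, the compatibility operator for $K$ is the Saint-Venant operator of order $q$ \cite[Ch.~2]{Sha94}. Its covariant form $H_q:\Gamma(S^qT^*M)\to\Gamma(S^q\Lambda^2T^*M)$ is
\[
(H_qf)(\omega)=\omega^{a_1b_1}\cdots\omega^{a_qb_q}\,\nabla_{a_1}\cdots\nabla_{a_q}f_{b_1\dots b_q},\qquad\omega\in\Lambda^2T_xM .
\]

\begin{theorem}\label{thm:tensors}
There are an operator $\mathbf H_q\in H_q+\G^{q-2}$ and a finite-dimensional space $\sH^1$ of smooth sections such that, for $f\in W^{s,p}\Gamma(S^qT^*M)$ with $s\ge q$,
\[
f\in K(W^{s+1,p})\qquad\text{if and only if}\qquad\mathbf H_qf=0\ \text{ and }\ f\perp\sH^1 .
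\]
Suppose that $q\ge2$ and that the sectional curvature at some point depends on the plane. Then $(H_q+C)K$ has order at least $q-1$ for every differential operator $C$ of order less than $q$, and the order $q-2$ of the correction cannot be lowered.
\end{theorem}

For $q\ge3$ and such metrics, no choice of lower-order terms in $H_q$ achieves (P3). This application therefore needs the weaker hypothesis of Theorem~\ref{thm:main}.

\subsection{Application: the cohomology of the Calabi complex}

On symmetric $2$-tensors, viewed as double forms, let $H=\frac12(d^\nabla d^\nabla_V+d^\nabla_Vd^\nabla)$. Here $d^\nabla$ and $d_V^\nabla$ are the exterior covariant derivatives in the first and second groups of indices. Let $\mathbf H$ be the correction of $H$ and let $\nu$ be the outer unit normal. By \cite{KL25}, $\sigma$ is a Lie derivative of $g$ if and only if $\mathbf H\sigma=0$ and $\sigma$ is orthogonal to the \emph{Saint-Venant module}
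\[
\sB^1_1(M,g)=\{\sigma:\ H\sigma=0,\ \ \dv\sigma=0,\ \ \sigma(\nu,\cdot)|_\dM=0\}.
\]

\begin{theorem}\label{thm:calabi}
Suppose that $M$ is not a closed surface, and set
\[
\beta(M)=\begin{cases}0& d\ge3,\ \dM\ne\emptyset,\\ 1& d\ge3,\ \dM=\emptyset,\\ \max(0,-3\chi(M))& d=2,\ \dM\ne\emptyset.\end{cases}
\]
\begin{enumerate}
\item Every metric satisfies $\dim\sB^1_1(M,g)\ge\beta(M)$. Equality holds on a set of metrics that is $C^\infty$-open and is dense in every conformal class.
\item The inequality is strict for every Riemannian product of positive-dimensional manifolds, and for an explicit metric on the disc. Hence $\dim\sB^1_1$ is not a topological invariant, in any dimension $d\ge2$.
\end{enumerate}
On a closed surface, by contrast, $\dim\sB^1_1(M,g)$ exceeds the dimension of the Teichm\"uller space by one, for every $g$.
\end{theorem}

Consequently, if $d\ge3$ and $\dM\ne\emptyset$, then for a generic metric
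\[
\sigma=\mathcal L_Yg\ \text{ for some $Y$}\qquad\text{if and only if}\qquad\mathbf H\sigma=0,
\]
whatever the topology of $M$. If $d\ge3$ and $M$ is closed, one adds only the condition $\int_M\tr\sigma=0$.

\subsection{Open questions}

We do not treat the Douglis--Nirenberg and Dirichlet settings of \cite{Led25a}. On manifolds with boundary, we prove Theorem~\ref{thm:local} only under (P3). We do not determine the generic dimensions of the higher modules of the Calabi complex.

\subsection{The structure of this paper}

Section~\ref{sec:prelim} lists the facts on Green operators that we use. Section~\ref{sec:exact} isolates a set of operator identities and derives from them the induced complex and its cohomology. Section~\ref{sec:construction} establishes these identities and proves Theorems~\ref{thm:main}--\ref{thm:local}. Sections~\ref{sec:tensors} and~\ref{sec:calabi} contain the two applications.

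\section{Preliminary survey: Green operators}\label{sec:prelim}

By a Green operator we mean an operator $P_++G$ in Boutet de Monvel's calculus \cite{Bou71,RS82,Gru96}. Here $P$ is a classical pseudodifferential operator of integer order with the transmission property, and $G$ is a singular Green operator. The space $\G^m$ contains the differential operators of order at most $m$, and the finite-rank operators with smooth kernels.

A Green operator has two kinds of principal symbols. The \emph{interior symbol}, at a real covector $\xi\ne0$, is a linear map between fibers. The \emph{boundary symbol}, at $0\ne\xi'\in T_x^*\dM$, acts on fiber-valued Schwartz functions on $\overline\R_+$. The boundary symbol of $A_k$ is $\sigma_k(x,\xi'+D_r\,dr)$, where $r$ is the distance from the boundary and $D_r=-i\partial_r$. If $\dM=\emptyset$, there are only interior symbols.

We use the following results. See \cite{Gru90} for (G1) and (G3), \cite[Ch.~2--3]{RS82} for (G2) and (G4), and also \cite[\S1]{MNS03} for (G4).

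\begin{enumerate}[label=(G\arabic*)]
\item Green operators preserve smoothness and are closed under composition. Orders add and symbols multiply. If $b\le0$, then $\G^a\G^b\subset\G^{a+b}$. An operator in $\G^m$ maps $W^{s,p}$ continuously into $W^{s-m,p}$, for integers $s\ge\max(m,0)$ and $1<p<\infty$.
\item $\G^0$ is closed under $L^2$-adjoints. Its boundary symbols are bounded on $L^2(\R_+)$, and the symbols of an adjoint are the adjoints of the symbols.
\item On every bundle and for every integer $s\ge0$, there are mutually inverse operators $\Lambda^{s}\in\G^{s}$ and $\Lambda^{-s}\in\G^{-s}$. We denote their symbols by $\lambda^{\pm s}$.
\item An operator $T\in\G^0$ is compact on $L^2$ if and only if its symbols vanish. It is Fredholm if and only if its symbols are invertible, the boundary symbols being taken on $L^2(\R_+)$. In that case $\ker T$ consists of smooth sections. If $T$ is invertible on $L^2$, then $T^{-1}\in\G^0$. If the interior symbols are invertible, then each boundary symbol is Fredholm on $L^2(\R_+)$, and its kernel consists of Schwartz functions.
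\end{enumerate}

\section{Exact pre-complexes}\label{sec:exact}

\subsection{Hodge systems}

In this section $(A_\bullet)$ is an arbitrary sequence.

\begin{definition}\label{def:system}
Given operators $\cP_k:\Gamma(\E_{k+1})\to\Gamma(\E_k)$ in $\G^{-m_k}$, set $\Pi_{-1}=0$ and
\[
\Pi_k=A_k\cP_k\in\G^0,\qquad \cA_k=A_k(\id-\Pi_{k-1}),\qquad \sN_k=\ker\Pi_{k-1}\subset\Gamma(\E_k).
\]
We call $(\cP_\bullet)$ a \emph{Hodge system} if for every $k$:
\begin{enumerate}
\item $\Pi_k$ is an orthogonal projection, and $\sH^k=\sN_k\cap\ker A_k$ is finite-dimensional.
\item With $\cS_k$ the orthogonal projection onto $\sH^k$ and $\cQ_k=\id-\Pi_{k-1}-\cS_k$, we have $\cQ_k\cP_k=\cP_k$ and $\cP_k\cA_k=\cQ_k$.
\end{enumerate}
\end{definition}

The formula for $\cA_k$ is that of \cite{KL25}. Since $\sH^k\subset\sN_k$, the operators $\Pi_{k-1}$, $\cS_k$ and $\cQ_k$ are mutually orthogonal projections. Together with $A_k\cS_k=0$, this gives
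\begin{equation}\label{eq:identities}
\Pi_{k-1}\cP_k=0,\qquad\cA_k\cP_k=\Pi_k,\qquad\cA_k=A_k\cQ_k,\qquad\Pi_k\cA_k=\cA_k .
\end{equation}

\begin{proposition}\label{prop:consequences}
If a Hodge system exists, then $(\cA_\bullet)$ is the unique induced complex, and
\begin{equation}\label{eq:correction}
\cA_{k+1}-A_{k+1}=-(A_{k+1}A_k)\cP_k\in\G^{\ell_k-m_k}.
\end{equation}
The conclusions of Theorem~\ref{thm:hodge} hold, and $(\cA_{k-1},\cA_k)$ is a Fredholm complex for every $s\ge m_k$.
\end{proposition}

\begin{proof}
By \eqref{eq:identities}, $\sR(\cA_{k-1})=\sR(\Pi_{k-1})$, whose orthogonal complement is $\sN_k$. This gives \eqref{eq:induced}. Since $\Gamma(\E_k)=\sR(\cA_{k-1})\oplus\sN_k$, the conditions \eqref{eq:induced} determine $\cA_k$ from $\cA_{k-1}$, which proves uniqueness. Formula \eqref{eq:correction} follows from the definitions and (G1).

Next, $\sR_k^*=\sR(\cQ_k)$. Indeed, an element of $\sR_k^*$ is orthogonal to $\ker\cA_k$, which contains $\sR(\Pi_{k-1})\oplus\sH^k$. Conversely, if $\phi=\cQ_k\phi$, then
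\[
\ip{\psi}{\phi}=\ip{\cP_k\cA_k\psi}{\phi}=\ip{\cA_k\psi}{\cP_k^*\phi},
\]
and $\cP_k^*\phi$ is smooth by (G2). The decomposition is therefore $\id=\Pi_{k-1}+\cQ_k+\cS_k$.

All the identities extend to Sobolev spaces by continuity. In particular, \eqref{eq:identities} gives $\cA_kW^{s+m_k,p}=\Pi_kW^{s,p}$ for $s\ge0$, so these ranges are closed. For $\psi\in W^{s,p}$ with $s\ge m_k$, the identities $\cP_k\cA_k=\cQ_k$ and $\cA_k=A_k\cQ_k$ show that $\cA_k\psi=0$ if and only if $\cQ_k\psi=0$. The remaining assertions follow.
\end{proof}

\subsection{Regular sequences}

Fix an interior or boundary covector as in Section~\ref{sec:prelim}. The corresponding symbols of $(A_\bullet)$ form a \emph{model sequence} $a_k:V_k\to V_{k+1}$. Here $V_k$ is either the fiber $(\E_k)_x$, or the Schwartz space $\sS(\overline\R_+;(\E_k)_x)$ with the $L^2$-product. Define subspaces $\fn_k\subset V_k$ by
\[
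\fn_0=V_0,\qquad\fn_{k+1}=(a_k\fn_k)^\perp .
\]
We call $(A_\bullet)$ \emph{regular} if, in every model sequence, $a_k$ is injective on $\fn_k$ for all $0\le k\le n$.

\begin{theorem}\label{thm:regular}
A sequence has a Hodge system if and only if it is regular.
\end{theorem}

The proof is given in Section~\ref{sec:construction}. Regularity places no bound on the order of $A_{k+1}A_k$.

One cannot simply delete (P3) from the hypotheses of \cite{KL25}. On a closed manifold, take $A_0u=(\Delta u,0)$, $A_1(u,v)=(\Delta u,\Delta v)$ and $A_2=0$. Then (P1) and (P2) hold. However, $\sR(\cA_0)^\perp$ consists of the pairs $(u,v)$ with $u$ constant. So $\sR(\cA_1)$ consists of the pairs $(0,\Delta v)$, and the cohomology in degree two is infinite-dimensional.

\subsection{The local description of the cohomology}

\begin{proposition}\label{prop:local}
Suppose that a Hodge system exists, and that (P3) holds or $\dM=\emptyset$. Then $u\mapsto u_k$ induces an isomorphism $\sK_k/\sK_{k-2}\simeq\sH^k$.
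\end{proposition}

\begin{proof}
First, $\sN_j\subset\sD_j$. This is trivial if $\dM=\emptyset$. Otherwise $G=\cA_{j-1}-A_{j-1}$ lies in $\G^0$, by (P3) and \eqref{eq:correction}. For $\eta\in\sN_j$ and all $\phi$, we then have
\[
\ip{A_{j-1}\phi}{\eta}=-\ip{G\phi}{\eta}=-\ip{\phi}{G^*\eta}.
\]
Taking $\phi$ supported in the interior gives $A_{j-1}^*\eta=-G^*\eta$. Hence $\eta\in\sD_j$.

Now $\sN_j=(A_{j-1}\sN_{j-1})^\perp$ and $\sN_{j-1}^\perp=A_{j-2}\sN_{j-2}$. It follows that
\begin{equation}\label{eq:recursion}
\eta\in\sN_j\qquad\text{if and only if}\qquad\eta\in\sD_j\ \text{ and }\ A_{j-1}^*\eta\in A_{j-2}\sN_{j-2}.
\end{equation}

Let $u$ solve \eqref{eq:rolled}. Applying \eqref{eq:recursion} from the lowest degree upward gives $u_j\in\sN_j$ for every $j$. In particular $u_k\in\sH^k$. Conversely, let $u_k\in\sH^k$. Applying \eqref{eq:recursion} from degree $k$ downward yields sections $u_{j-2}\in\sN_{j-2}$ with $A_{j-2}u_{j-2}=-A_{j-1}^*u_j$, and hence a solution of \eqref{eq:rolled}. Finally, the solutions with $u_k=0$ are exactly the elements of $\sK_{k-2}$.
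\end{proof}

The same recursion applies in the fibers. It shows that on a closed manifold, $(A_\bullet)$ is regular if and only if the symbol of $A+A^*$ is injective on $\E_k\oplus\E_{k-2}\oplus\cdots$ for every $k$.

\section{Construction of the induced complex}\label{sec:construction}

\subsection{Stage 1: The induction step}

The construction in \cite{KL25} passes through a boundary-value problem for $\cA_k^*\cA_k$, which relies on (P1) and (P3). We avoid this problem. We first construct an oblique projection onto the range. We then make it orthogonal by a formula that goes back to Kerzman and Stein \cite{KS78}.

\begin{lemma}\label{lem:step}
Let $\Pi\in\G^0$ be an orthogonal projection on $\Gamma(\E)$, and let $A:\Gamma(\E)\to\Gamma(\mathbb F)$ be a differential operator of order at most $m$. Suppose that each symbol of $A$ is injective on the kernel of the corresponding symbol of $\Pi$. Then $\sH=\ker A\cap\ker\Pi$ is finite-dimensional.

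Let $\cS$ be the orthogonal projection onto $\sH$, and let $\cQ=\id-\Pi-\cS$. There is a $\cP\in\G^{-m}$ such that $\cQ\cP=\cP$, $\cP A(\id-\Pi)=\cQ$, and $A\cP$ is an orthogonal projection.
\end{lemma}

\begin{proof}
By (G1), the operators $T_1=A\Lambda^{-m}$ and $T_2=\Lambda^m\Pi\Lambda^{-m}$ lie in $\G^0$. Set
\[
T=T_1^*T_1+T_2^*T_2\in\G^0 .
\]
Let $a$ and $\pi$ be corresponding symbols of $A$ and $\Pi$. If a fiber vector or a Schwartz function $w$ is annihilated by the symbol of $T$, then $\lambda^{-m}w\in\ker a\cap\ker\pi$, so $w=0$. Hence the interior symbols of $T$ are invertible. By (G4), the boundary symbols are then Fredholm and injective on $L^2(\R_+)$. They are self-adjoint, so they are invertible.

Thus $T$ is Fredholm, with smooth kernel, and $\sH=\Lambda^{-m}\ker T$ is finite-dimensional. Let $S$ be the orthogonal projection onto $\ker T$. Then $T+S$ is invertible, so by (G4),
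\[
R=\cQ\Lambda^{-m}(T+S)^{-1}T_1^*\in\G^{-m}.
\]
Let $\psi\in\ker\Pi$ be smooth, and put $w=\Lambda^m\psi$. Then $T_2w=0$, so $Tw=T_1^*A\psi$. Since $(T+S)^{-1}T=\id-S$ and $\Lambda^{-m}Sw\in\sH$, we obtain
\begin{equation}\label{eq:left}
RA\psi=\cQ\Lambda^{-m}(w-Sw)=\cQ\psi\qquad\text{for }\psi\in\ker\Pi .
\end{equation}

Set $e=AR\in\G^0$. For $\psi\in\ker\Pi$, \eqref{eq:left} gives $eA\psi=A\cQ\psi=A\psi$. Since $R$ takes values in $\ker\Pi$, it follows that $e^2=e$.

Let $\Pi'$ be the orthogonal projection onto the closed subspace $e(L^2)$. Then $\Pi'e=e$ and $e\Pi'=\Pi'$. The adjoint of the second identity is $\Pi'e^*=\Pi'$. Therefore
\[
\Pi'(\id+e-e^*)=e .
\]
The operator $e-e^*$ is skew-adjoint, so $\id+e-e^*$ is invertible on $L^2$. By (G4), $\Pi'=e(\id+e-e^*)^{-1}$ lies in $\G^0$.

Define $\cP=R\Pi'$. Then $\cQ\cP=\cP$ and $A\cP=e\Pi'=\Pi'$. For $\psi\in\ker\Pi$, we have $A\psi\in e(L^2)$, so $\cP A\psi=RA\psi=\cQ\psi$. This proves $\cP A(\id-\Pi)=\cQ$.
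\end{proof}

\subsection{Stage 2: Regular sequences}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Suppose that $\cP_0,\dots,\cP_{k-1}$ satisfy Definition~\ref{def:system}. In a model sequence, let $p_j$ and $\pi_j$ be the symbols of $\cP_j$ and $\Pi_j$. By (G2), $\pi_j$ is an orthogonal projection. We claim that for $j<k$,
\begin{equation}\label{eq:modelsplit}
\im\pi_j=a_j\fn_j,\qquad\ker\pi_j=\fn_{j+1},\qquad V_{j+1}=a_j\fn_j\oplus\fn_{j+1}.
\end{equation}
By induction, we may assume that $\ker\pi_{j-1}=\fn_j$. Taking symbols in $\Pi_j=A_j\cP_j$ and in \eqref{eq:identities} gives
\[
\pi_j=a_jp_j,\qquad\pi_{j-1}p_j=0,\qquad\pi_ja_j(\id-\pi_{j-1})=a_j(\id-\pi_{j-1}).
\]
The first two identities give $\im\pi_j\subset a_j\fn_j$, and the third gives the reverse inclusion. This proves \eqref{eq:modelsplit}.

If $a_k$ is injective on $\fn_k$ in every model sequence, then Lemma~\ref{lem:step} applies to $\Pi_{k-1}$ and $A_k$, and produces $\cP_k$. Hence a regular sequence has a Hodge system. Conversely, if $\cP_k$ exists, then $p_ka_k(\id-\pi_{k-1})=\id-\pi_{k-1}$, because $\cS_k$ is smoothing. So $a_k$ is injective on $\fn_k$.
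\end{proof}

\subsection{Stage 3: Exactness on the half-line}

\begin{lemma}\label{lem:halfline}
Let $a,b$ be matrices over $\C[\tau]$ with $ba=0$. Suppose that the rank of $a(\tau)$ is the same for all $\tau\in\C$.
\begin{enumerate}
\item If $\ker b(\tau)=\im a(\tau)$ for all $\tau\in\C$, then $\ker b(D_r)=\im a(D_r)$ on $\sS(\overline\R_+)$.
\item If every Schwartz solution of $b(D_r)f=0$ equals $a(D_r)w$ for some distribution $w$ on $(0,\infty)$, then $\ker b(\tau)=\im a(\tau)$ whenever $\operatorname{Im}\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the rank is constant, the nonzero invariant factors in the Smith normal form of $a$ have no roots, and so are constants. After changes of basis that are polynomial and have polynomial inverses, we may assume that
\[
a=\begin{pmatrix}\id&0\\0&0\end{pmatrix},\qquad b=\begin{pmatrix}0&b'\end{pmatrix}.
\]
Exactness at $\tau$ now means that $b'(\tau)$ is injective.

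In case (a), the Smith normal form of $b'$ shows that $b'$ has a polynomial left inverse. So $b'(D_r)$ is injective, which proves the claim.

In case (b), let $b'(\tau)v=0$ with $\operatorname{Im}\tau>0$. Then $f=(0,e^{i\tau r}v)$ is a Schwartz solution. It lies in the range of $a(D_r)$ only if $v=0$.
\end{proof}

We shall apply the lemma to
\begin{equation}\label{eq:ab}
a(\tau)=\sigma_{k-1}(x,\xi'+\tau\,dr),\qquad b(\tau)=\sigma_k(x,\xi'+\tau\,dr),\qquad 0\ne\xi'\in T^*_x\dM .
\end{equation}
If the symbol sequence is exact at admissible covectors in degrees less than $k$, then the rank of $a(\tau)$ is an alternating sum of ranks of bundles. In particular, it is constant.

\subsection{Stage 4: Sufficiency of exactness}

Let $(A_\bullet)$ be an exact pre-complex. By Lemma~\ref{lem:halfline}(a), all its model sequences are exact.

Suppose that $\cP_0,\dots,\cP_{k-1}$ have been constructed. By \eqref{eq:modelsplit}, $V_{k-1}=a_{k-2}\fn_{k-2}\oplus\fn_{k-1}$. Since $a_{k-1}a_{k-2}=0$, it follows that
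\[
a_{k-1}\fn_{k-1}=a_{k-1}V_{k-1}=\ker a_k .
\]
Thus $\fn_k=(\ker a_k)^\perp$, and $a_k$ is injective on $\fn_k$. This also holds for $k=0$, since $a_0$ is injective. Stage 2 then produces $\cP_k$. By induction, a Hodge system exists.

Propositions~\ref{prop:consequences} and~\ref{prop:local} now give Theorems~\ref{thm:hodge} and~\ref{thm:local}, the uniqueness of the induced complex, and \eqref{eq:order}. Since $\ell_k-m_k\le m_{k+1}-1$, they also give (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}.

For the last clause of that theorem, \eqref{eq:order} gives $\ord(\cA_k-A_k)\le m_k-\gamma$. Suppose that $(A_k+G_k)$ is a complex of Green operators with $\ord G_k\le m_k-\gamma-1$ for all $k$. Then
\[
A_{k+1}A_k=-G_{k+1}A_k-A_{k+1}G_k-G_{k+1}G_k
\]
has order at most $m_k+m_{k+1}-\gamma-1$ for all $k$. This contradicts the definition of $\gamma$.

\subsection{Stage 5: Necessity of exactness}

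The implication (b)$\Rightarrow$(c) follows from Rellich's theorem. Assume (c). We prove exactness in degree $k$ by induction on $k$. Set
\[
X=\Lambda^sA_{k-1}\Lambda^{-s-m_{k-1}},\qquad Y=\Lambda^{s-m_k}A_k\Lambda^{-s}.
\]
These operators lie in $\G^0$. They differ by compact operators from a Fredholm complex $(X',Y')$ on $L^2$. Both $X'$ and $Y'$ have closed range, and the cohomology is finite-dimensional, so $X'X'^*+Y'^*Y'$ is Fredholm. Hence $YX$ is compact and $XX^*+Y^*Y$ is Fredholm.

Let $u$ and $v$ be corresponding symbols of $X$ and $Y$. By (G4), $vu=0$ and $uu^*+v^*v$ is invertible. Given $z\in\ker v$, write $z=uu^*w+v^*vw$. Applying $v$ gives $vv^*vw=0$, hence $v^*vw=0$. Therefore $\ker v=\im u$.

For the interior symbols, this is exactness at real covectors. In particular, $\sigma_k\sigma_{k-1}=0$ as a polynomial in $\zeta$.

For the boundary symbols, take $a$ and $b$ as in \eqref{eq:ab}, and let $f$ be a Schwartz solution of $b(D_r)f=0$. Then $\lambda^sf\in\ker v$, so $\lambda^sf=uw$ for some $w\in L^2(\R_+)$. It follows that $f=a(D_r)\lambda^{-s-m_{k-1}}w$ in the sense of distributions. By the induction hypothesis, $a(\tau)$ has constant rank. Lemma~\ref{lem:halfline}(b) therefore gives exactness at $\xi'+\tau\,dr$ for $\operatorname{Im}\tau>0$.

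Every other admissible covector is a complex multiple of a real covector, or the negative of one just treated. Since the symbols are homogeneous, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Saint-Venant problem for symmetric tensors}\label{sec:tensors}

We prove Theorem~\ref{thm:tensors}, taking $n=1$, $A_0=K$ and $A_1=H_q$.

\subsection{Existence of the compatibility operator}

Let $\zeta\ne0$ be any complex covector. Up to nonzero constants,
\[
(\sigma_0(\zeta)v)(y)=\zeta(y)\,v(y),\qquad(\sigma_1(\zeta)f)(\omega)=f(i_\zeta\omega).
\]
The first map is injective. As $\omega$ ranges over complex bivectors, $i_\zeta\omega$ ranges over the hyperplane $\ker\zeta$. So $\sigma_1(\zeta)f=0$ if and only if the polynomial $f$ vanishes on that hyperplane, that is, if and only if it is divisible by $\zeta$. Thus $(K,H_q)$ is an exact pre-complex.

At the center of normal coordinates, the Christoffel symbols vanish. The terms of orders $q+1$ and $q$ in $H_qK$ therefore agree there with those of the Euclidean composition, which is zero. Hence $\ell_0\le q-1$. The first assertion now follows from Theorems~\ref{thm:main} and~\ref{thm:hodge}.

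\subsection{Optimality}

Let $q\ge2$, and let $x_0$ be an interior point at which the sectional curvature is not constant. Take normal coordinates $x$ at $x_0$, with dual fiber coordinates $y$ on $T^*M$. We identify $TM$ with $T^*M$. Then $K=\partial_yE\cdot\partial_x-\partial_xE\cdot\partial_y$, where
\[
E=\tfrac12g^{ij}y_iy_j=\tfrac12|y|^2+\tfrac16\kappa(x,y)+O(|x|^3),\qquad\kappa(x,y)=\langle R_{x_0}(x,y)y,x\rangle .
\]
The polynomial $\kappa$ is not invariant under rotations. So there is a skew-symmetric matrix $B$ for which
\[
\dot\kappa(x,y)=\tfrac{d}{dt}\big|_{t=0}\,\kappa(e^{tB}x,e^{tB}y)
\]
is not identically zero. Put $\mu=\langle Bx,y\rangle$, and let $v=\mu^{q-1}$ near $x_0$. We have
\[
K\mu=-(Bx\cdot\partial_x+By\cdot\partial_y)E=-\tfrac16\dot\kappa+O(|x|^3),
\]
and therefore
\[
Kv=P(x,y)+O(|x|^{q+1}),\qquad P=-\tfrac{q-1}{6}\,\mu^{q-2}\dot\kappa\not\equiv0 .
\]
The polynomial $P$ is homogeneous of degree $q$ in $x$. Thus $CKv(x_0)=0$ for every differential operator $C$ of order less than $q$, and $H_qKv(x_0)$ is obtained by applying the Euclidean operator to $P$.

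Choose vectors $X,Y$ with $P(X,Y)\ne0$. Since $P$ is a polynomial of degree $q$ in $x\wedge y$,
\[
P(x_1X+x_2Y,\ y_1X+y_2Y)=\vartheta^q\,P(X,Y),\qquad\vartheta=x_1y_2-x_2y_1 .
\]
The operator $\Omega=\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}$ satisfies Cayley's identity $\Omega\vartheta^j=j(j+1)\vartheta^{j-1}$. For $\omega^{ab}=X^aY^b-X^bY^a$, we obtain
\[
\big((H_q+C)Kv\big)(x_0)(\omega)=\tfrac1{q!}\,(\Omega^q\vartheta^q)\,P(X,Y)=(q+1)!\,P(X,Y)\ne0 .
\]
All derivatives of $v$ of order at most $q-2$ vanish at $x_0$. Hence $(H_q+C)K$ has order at least $q-1$.

Finally, if $G$ is a Green operator with $(H_q+G)K=0$, then $GK=-H_qK$ has order at least $q-1$. So $G$ has order at least $q-2$.\qed

\section{The cohomology of the Calabi complex}\label{sec:calabi}

We prove Theorem~\ref{thm:calabi}. In this section all tensors are real, and $\|\cdot\|_s$ is the $W^{s,2}$-norm.

\subsection{Variation of the kernel}

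The space $\sB^1_1(M,g)$ is the kernel of
\[
L_g:W^{2,2}\to L^2\oplus W^{1,2}\oplus W^{3/2,2}(\dM),\qquad L_g\sigma=(H\sigma,\ \dv\sigma,\ \sigma(\nu,\cdot)).
\]
This system is overdetermined elliptic \cite[\S2.4 and \S5.5]{KL25}. In particular, $L_g$ has closed range and a finite-dimensional kernel consisting of smooth sections. It depends continuously on $g$ in operator norm.

The following argument is familiar from the study of generic Dirac operators \cite{Mai97}.

\begin{lemma}\label{lem:variation}
Let $L_0$ be a bounded operator between Hilbert spaces, with closed range and finite-dimensional kernel. Then $\dim\ker L\le\dim\ker L_0$ for all $L$ near $L_0$. If $L_t$ is a $C^1$-family with $\dim\ker L_t$ constant, then $\dot L_0(\ker L_0)\subset\im L_0$.
\end{lemma}

\begin{proof}
Let $F$ be the orthogonal projection onto $\im L_0$. For $L$ near $L_0$, the map $FL:(\ker L_0)^\perp\to\im L_0$ is invertible. So $\ker FL$ is a graph $\{z+w_L(z):z\in\ker L_0\}$, where $w_L$ is smooth in $L$ and $w_{L_0}=0$. This graph contains $\ker L$, which gives the inequality. If the dimensions agree, then $L_t(z+w_{L_t}(z))=0$. Differentiating at $t=0$ gives the second claim.
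\end{proof}

Thus $\dim\sB^1_1$ is upper semicontinuous. Every nonempty open subset of a conformal class contains a metric at which the dimension is minimal over that subset. Near this metric, the dimension is constant within the class. To prove part (a), it is therefore enough to show two things:
\begin{enumerate}[label=(\roman*)]
\item $\dim\sB^1_1\ge\beta(M)$ for every metric.
\item Equality holds wherever the dimension is locally constant within a conformal class.
\end{enumerate}

\subsection{Dimensions three and higher}

Let $d\ge3$. If $M$ is closed, then $g\in\sB^1_1(M,g)$. This proves (i).

Suppose that the dimension is constant near $g$ in its conformal class, and fix $\sigma\in\sB^1_1(M,g)$. For a smooth function $\phi$ supported in the interior, consider $g_t=(1+t\phi)g$. Write
\[
\tfrac{d}{dt}\big|_{t=0}L_{g_t}\sigma=(J\phi,\ J'\phi,\ 0).
\]
Here $J$ and $J'$ are differential operators of orders at most two and one, with coefficients depending on $\sigma$.

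By Lemma~\ref{lem:variation}, this triple equals $L_gw$ for some $w\in W^{2,2}$. Since the range of $L_g$ is closed, we may choose $w$ with $\|w\|_2\lesssim\|\phi\|_2$. The third-order symbol of $d^\nabla H$ vanishes, so
\[
\|d^\nabla J\phi\|_0=\|d^\nabla Hw\|_0\lesssim\|w\|_2\lesssim\|\phi\|_2 .
\]
Testing with highly oscillating $\phi$ shows that the third-order symbol of $d^\nabla J$ vanishes.

We compute this symbol. The variation of the Levi-Civita connection is
\[
\dot\Gamma(Y,X)=\tfrac12\big(d\phi(Y)X+d\phi(X)Y-g(X,Y)\nabla\phi\big).
\]
The variation of $(d^\nabla_V\sigma)(X;Y,Z)=(\nabla_Y\sigma)(X,Z)-(\nabla_Z\sigma)(X,Y)$ is therefore
\[
U(X;Y,Z)=-\sigma(\dot\Gamma(Y,X),Z)+\sigma(\dot\Gamma(Z,X),Y).
\]
Since $\sigma$ is symmetric, the variation of $d^\nabla\sigma$ is the transpose $U^T$. Up to terms of first order in $\phi$,
\[
J\phi=\tfrac12\big(d^\nabla U+d^\nabla_VU^T\big).
\]
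Let $U_\xi$ be obtained from $U$ by replacing $d\phi$ with a unit covector $\xi$. Since $d^\nabla d^\nabla$ is tensorial, the third-order symbol of $d^\nabla J$ is a nonzero multiple of $\xi\wedge\xi_V\wedge U_\xi^T$, where $\xi_V$ is $\xi$ placed in the second group of indices. Its vanishing implies that for all $X,Y,Z\in\ker\xi$,
\[
0=2U_\xi(X;Y,Z)=g(X,Y)\,\sigma(\xi^\sharp,Z)-g(X,Z)\,\sigma(\xi^\sharp,Y).
\]

Given $Z\in\ker\xi$, we can choose a unit vector $X=Y\in\ker\xi$ orthogonal to $Z$, because $d\ge3$. This gives $\sigma(\xi^\sharp,Z)=0$. Every vector is thus an eigenvector of $\sigma$, so $\sigma=fg$. The equation $\dv\sigma=0$ makes $f$ constant. If $\dM\ne\emptyset$, the boundary condition gives $f=0$. This proves (ii).

\subsection{Surfaces}

For $d=2$, the only component of $H\sigma$ in an orthonormal frame is $\Delta\tr\sigma-\dv\dv\sigma$. So on divergence-free tensors, $H\sigma=0$ means that $\tr\sigma$ is harmonic.

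If $M$ is closed, the trace is constant. Hence $\sB^1_1$ is the direct sum of $\R g$ and the space of trace-free, divergence-free tensors. The latter is the tangent space to Teichm\"uller space. This proves the last assertion of Theorem~\ref{thm:calabi}.

Now let $\dM\ne\emptyset$. Fix $g$, and consider the metrics $\rho g$ with $\rho>0$. Write $\sigma=\theta+f\rho g$, where $\theta$ is trace-free. Then $\dv_{\rho g}\sigma=\rho^{-1}\dv\theta+df$. Hence $\sB^1_1(M,\rho g)$ is isomorphic to the kernel of
\[
L_\rho(\theta,f)=\big(\dv\theta+\rho\,df,\ \ \Delta f,\ \ (\theta(\nu,\cdot)+\rho f\nu^\flat)|_\dM\big),
\]
acting from $W^{2,2}$ to $W^{1,2}\oplus L^2\oplus W^{3/2,2}(\dM)$.

We use two classical facts; see, for example, \cite{Alv83}.
\begin{itemize}
\item By the Riemann--Roch theorem, $\theta\mapsto(\dv\theta,\ \theta(\nu,\cdot)|_{T\dM})$ is elliptic of index $-3\chi(M)$.
\item The space $\mathfrak a$ of conformal Killing fields tangent to $\dM$ has dimension $3$ if $\chi(M)=1$, dimension $1$ if $\chi(M)=0$, and dimension $0$ if $\chi(M)<0$.
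\end{itemize}

\begin{lemma}\label{lem:index}
The operator $L_\rho$ is elliptic of index $-3\chi(M)$. Its range is the annihilator of the smooth triples $(Z,\varphi,-Z|_\dM)$, where $Z$ is a conformal Killing field and
\begin{equation}\label{eq:coker}
\Delta\varphi=\dv(\rho Z)\ \text{ in }M,\qquad\varphi=\partial_\nu\varphi=0\ \text{ on }\dM .
\end{equation}
\end{lemma}

\begin{proof}
The interior symbol is triangular and invertible. Replace the normal component of the boundary operator by $t\,\theta(\nu,\nu)+\rho f$, with $0\le t\le1$. We verify the Lopatinskii--Shapiro condition for each $t$.

After freezing coefficients and rescaling $f$, we may take $\rho=1$ and work on the half-plane $y>0$, at tangential frequency $\pm1$. The decaying solutions $\sigma=\theta+fg$ of the interior equations are given by an Airy function:
\[
\sigma_{xx}=\Phi_{yy},\qquad\sigma_{xy}=-\Phi_{xy},\qquad\sigma_{yy}=\Phi_{xx},\qquad\Phi=(a+by)e^{\pm ix-y}.
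\]
The tangential condition $\sigma_{xy}|_{y=0}=0$ gives $b=a$. Then $\theta=0$ and $f=-ae^{\pm ix}$ on $y=0$. The normal condition gives $a=0$, for every $t$.

So the family is elliptic, and its index is constant. At $t=0$ it is triangular, with the Dirichlet problem for $f$ and the Riemann--Roch problem for $\theta$ on the diagonal. The index is therefore $-3\chi(M)$.

By the standard theory of elliptic boundary-value problems \cite{RS82,WRL95}, the range is the annihilator of the smooth triples $(Z,\varphi,w)$ such that
\[
\int_M\big((\dv\theta+\rho\,df)(Z)+\varphi\,\Delta f\big)+\int_\dM\big(\theta(\nu,w)+\rho f\,g(\nu,w)\big)=0
\]
for all $(\theta,f)$. Taking $f=0$ and integrating by parts shows that $Z$ is conformal Killing and that $w=-Z|_\dM$. Taking $\theta=0$ then gives \eqref{eq:coker}.
\end{proof}

The index formula proves (i). Since $\varphi$ is determined by $Z$, we identify the cokernel with a space $C_\rho$ of conformal Killing fields. Its dimension is $\dim\ker L_\rho+3\chi(M)$.

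To prove (ii), suppose that $\dim\ker L_\rho$ is constant and greater than $\beta(M)$ on an open set $\mathcal V$ of functions $\rho$. For $\rho\in\mathcal V$, both $\ker L_\rho$ and $C_\rho$ are then nonzero. Take $0\ne(\theta,f)\in\ker L_\rho$. Then $f\not\equiv0$. Otherwise $\theta$ would locally be the real part of a holomorphic quadratic differential, would vanish on $\dM$, and so would be zero.

For $Z\in C_\rho$, Lemma~\ref{lem:variation} gives
\[
\int_M\dot\rho\,Z(f)-\int_\dM\dot\rho\,f\,g(Z,\nu)=0\qquad\text{for all }\dot\rho\in C^\infty(M).
\]
Hence $Z(f)=0$ in $M$, and $f\,g(Z,\nu)=0$ on $\dM$. If $Z$ were transversal to $\dM$ along an arc, the harmonic function $f$ would have zero Cauchy data there, and would vanish identically. Therefore $C_\rho\subset\mathfrak a$. Each of the three cases now gives a contradiction:
\begin{enumerate}
\item If $\chi(M)<0$, then $\mathfrak a=0$, whereas $C_\rho\ne0$.
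\item If $\chi(M)=1$, then $\dim\mathfrak a=3$, whereas $\dim C_\rho\ge4$.
\item If $\chi(M)=0$, then $C_\rho=\mathfrak a=\R Z_0$ for every $\rho\in\mathcal V$. Pairing \eqref{eq:coker} with a harmonic function $h$ gives $\int_M\rho\,Z_0(h)=0$ for all $\rho\in\mathcal V$. So $Z_0(h)=0$. The boundary values of $h$ are arbitrary and $Z_0$ is tangent to $\dM$, so $Z_0$ vanishes on $\dM$. Being conformal Killing, it vanishes identically.
\end{enumerate}
This completes the proof of part (a).

\subsection{Metrics with larger cohomology}

Let $(M,g)=(N_1\times N_2,\,g_1+g_2)$. Since $\dM$ is smooth, we may assume that $N_1$ is closed. The tensor $g_1$ is parallel and annihilates $\nu$, so $g_1\in\sB^1_1$. If $M$ is closed, then $g_2\in\sB^1_1$ as well. In either case $\dim\sB^1_1>\beta(M)$; note that the only product surface with boundary is the cylinder, for which $\beta=0$.

Finally, let $M$ be the unit disc, so that $\beta(M)=0$. Take $g=|dz|^2$ and $\theta=\operatorname{Re}(\Theta\,dz^2)$. For harmonic $f$, the equation $L_\rho(\theta,f)=0$ reads
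\[
\partial_{\bar z}\Theta+\rho\,\partial_zf=0\ \text{ in }M,\qquad z^2\Theta+\rho f=0\ \text{ on }\dM .
\]
With $u=1-|z|^2$, set
\[
\begin{gathered}
\rho=2+60u\,(1+\operatorname{Re}z^4),\qquad f=z^2+\bar z^2,\\
\Theta=-2\big(1-2u-30u^2+|z|^2(1+5u)\,\bar z^4-15u^2z^4\big).
\end{gathered}
\]
Then $\rho\ge2$, and
\[
\partial_{\bar z}\Theta=-2z\big(2+60u+30u(\bar z^4+z^4)\big)=-\rho\,\partial_zf .
\]
On the boundary, $\rho=2$ and $z^2\Theta=-2(z^2+\bar z^2)=-\rho f$. Hence $\sB^1_1(M,\rho|dz|^2)\ne0$. This completes the proof of Theorem~\ref{thm:calabi}.\qed

\end{document}
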